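\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\W{\mathcal{W}}
\def\CN{\mathcal{C}_N}
\def\RN{\mathcal{R}_N}
\def\XN{\mathcal{X}_N}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{\textbf{A sharp criterion for wave breaking\\ in the short-pulse equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The threshold between global existence and wave breaking is found for the short-pulse equation in a periodic domain, for initial data of any size. It is the level $\pi/2$ of a conserved quantity $\Theta$ formed from the arguments of the eigenvalues of the Lax operator. Every solution with $\Theta<\pi/2$ is global, whereas breaking occurs on an open and dense subset of the region $\Theta>\pi/2$. Global existence under an analogous condition is proved on an infinite line. As applications, every nonzero periodic wave can be made to break by an arbitrarily small subharmonic perturbation, and the exact condition for smoothness of multi-breathers is obtained.
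\end{abstract}

\section{Introduction}

The short-pulse equation,
\begin{equation}\label{sp}
u_{tx}=u+\frac16(u^3)_{xx},
\end{equation}
models optical pulses that contain only a few oscillations \cite{ScWa}. Let $\mathbb S=\R/\Z$, and let $H^2_0(\mathbb S)$ be the space of real $H^2$ functions with zero mean. Initial data $u_0$ in $H^2_0(\mathbb S)$ or in $H^2(\R)\cap\dot H^{-1}(\R)$ generate a unique maximal solution $u\in C([0,T),H^2)\cap C^1([0,T),H^1)$, see \cite{ScWa,LPS}. If $T<\infty$, the wave breaks:
\begin{equation}\label{break}
\lim_{t\uparrow T}\sup_x uu_x=\infty,\qquad \sup_{t<T}\|u(t)\|_{L^\infty}<\infty .
\end{equation}
The basic problem is to decide from $u_0$ whether this happens. For the Camassa--Holm equation the corresponding problem was solved by McKean \cite{McK}. For (\ref{sp}), the following two sufficient conditions were proved in \cite{PS} and \cite{LPS}.

\begin{theorem}[Pelinovsky \& Sakovich]\label{thm-PS}
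On an infinite line, $T=\infty$ if $2\sqrt{2E_1E_2}<1$, where
$$
E_1=\int_\R\Big(\sqrt{1+u_x^2}-1\Big)dx,\qquad E_2=\int_\R\frac{u_{xx}^2}{(1+u_x^2)^{5/2}}\,dx .
$$
\end{theorem}

\begin{theorem}[Liu, Pelinovsky \& Sakovich]\label{thm-LPS}
Let $u_0\in H^2_0(\mathbb S)$ and let $L$ be the length of its graph. Then $T<\infty$ if, at some point,
$$
u_0u_0'>0,\qquad |u_0||u_0'|^2>L+\Big(2\|u_0\|_{L^2}|u_0'|^3-\tfrac12L^2\Big)_+^{1/2}.
$$
\end{theorem}

Neither condition is close to being necessary. For $u_0=a\cos2\pi x$, Theorem \ref{thm-LPS} requires $a>1.053$, while the simulations in \cite{LPS} show breaking at $a=0.5$. The exact pulses of \cite{SS06} are smooth when their parameter $m$ is below $\sin\frac\pi8$, while Theorem \ref{thm-PS} covers $m<\frac1{32}$.

Later work includes entropy solutions \cite{CdR}, modified scattering for small data \cite{Ok}, and Riemann--Hilbert representations on the line \cite{BSZ} and on the circle \cite{KST}. A spectral condition sufficient for breaking on the line was derived in \cite{BSZ} from the long-time asymptotics. These works do not locate the threshold.

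We locate it in a periodic domain. For $u\in H^2_0(\mathbb S)$, consider the spectral problem of Sakovich \& Sakovich \cite{SS05}, written in the form
\begin{equation}\label{lax-x}
\psi_x=\frac{i\lambda}{2}\begin{pmatrix}0&1+iu_x\\ 1-iu_x&0\end{pmatrix}\psi .
\end{equation}
Let $\Delta$ be half the trace of its monodromy matrix. The zeros of $\Delta^2-1$ are the periodic and antiperiodic eigenvalues. Counting them with multiplicity, we set
\begin{equation}\label{Theta}
\Theta(u):=2\sum_{\substack{\Delta^2(\lambda)=1\\ 0<\arg\lambda<\pi/2}}\arg\lambda .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm-main}
The functional $\Theta$ is finite and continuous on $H^2_0(\mathbb S)$ and is conserved by (\ref{sp}).
\begin{itemize}
\item[(i)] For every $u_0\in H^2_0(\mathbb S)$,
\begin{equation}\label{slope}
\|\arctan u_x(t)\|_{L^\infty}\le\Theta(u_0),\qquad t\in[0,T).
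\end{equation}
If $\Theta(u_0)<\pi/2$, then $T=\infty$ and the solution is bounded in $H^2$.
\item[(ii)] There is an open and dense set $\mathcal O\subset H^2_0(\mathbb S)$ such that, for $u_0\in\mathcal O$, the wave breaks in a finite time if and only if $\Theta(u_0)>\pi/2$.
\item[(iii)] For all $u_0$ in a dense $G_\delta$ subset of $H^2_0(\mathbb S)$,
$$
\sup_{0\le t<T}\|\arctan u_x(t)\|_{L^\infty}=\min\{\Theta(u_0),\pi/2\}.
$$
\end{itemize}
\end{theorem}

\begin{remark}
Every sufficient condition for breaking implies $\Theta\ge\pi/2$, and every sufficient condition for global existence that is open in $H^2$ implies $\Theta\le\pi/2$. An exceptional set in (ii) is unavoidable: Section 5 gives global solutions with arbitrarily large $\Theta$. We do not describe this set explicitly, and we do not estimate the breaking time.
\end{remark}

On an infinite line, $\Delta$ is replaced by the inverse transmission coefficient $a(\lambda)$ of (\ref{lax-x}). It is holomorphic and bounded by $1$ in the upper half-plane, and its definition for all $u\in H^2(\R)$ is given in Section 4. We set
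\begin{equation}\label{ThetaR}
\Theta_\R(u):=\frac2\pi\int_0^\infty\log\frac{1+\sqrt{1-|a(s)|^2}}{a(is)}\,\frac{ds}{s}.
\end{equation}

\begin{theorem}\label{thm-line}
The functional $\Theta_\R$ is finite and upper semicontinuous on $H^2(\R)$. If $u_0\in H^2(\R)\cap\dot H^{-1}(\R)$, then $\Theta_\R$ is conserved and $\|\arctan u_x(t)\|_{L^\infty}\le\Theta_\R(u_0)$ on $[0,T)$. In particular, $T=\infty$ if $\Theta_\R(u_0)<\pi/2$.
\end{theorem}

The open set $\{\Theta_\R<\pi/2\}$ contains the data of Theorem \ref{thm-PS} and all pulses with $m<\sin\frac\pi8$, and breaking is possible at $\Theta_\R=\pi/2$. We claim no analogue of (ii) on the line, since its proof depends on recurrence.

The bound (\ref{slope}) comes from a Jensen-type formula applied to an entry of the monodromy matrix. For the converse, we show that the bound is attained on every regular finite-gap torus, and that the tori filled densely by a single orbit are dense in the phase space.

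The closest earlier results known to us are the formulas for maximal amplitudes of finite-gap solutions, due to Bertola \& Tovbis \cite{BT} and to Wright. In particular, Wright \cite{Wr} bounds the derivative $w_y$ of a finite-gap solution of $w_{yt}=\sin w$ by the imaginary parts of the branch points. Wave breaking is governed by $w$ itself, and we need a bound for all data, as well as its attainment along individual periodic solutions. Several tools in Section 3 are adapted from the literature. The polynomial flows and their tori are classical \cite{EF,Wr}. Closing the high gaps and checking nonresonance at small amplitude are familiar from \cite{KP,Ku}. The description of discriminants by critical values goes back to \cite{MO}, and a connectedness result for complex potentials is proved in \cite{KLT}. The Birkhoff coordinates of \cite{KT} are built near potentials with simple spectrum, whereas $\lambda=0$ is always a double eigenvalue here, so we prove what we need directly.

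Part (i) of Theorem \ref{thm-main} is proved in Section 2, and parts (ii) and (iii) in Section 3. Section 4 treats the infinite line. Section 5 applies the results to wave trains and modulated pulses.

\section{Global solutions in a periodic domain}

We write $\T=\R/2\pi\Z$, $\hat f_n=\frac1{2\pi}\int_\T fe^{-iny}dy$, $\osc f=\max f-\min f$, and $f^*(z)=\overline{f(\bar z)}$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$.

If $u$ solves (\ref{sp}), so does $Pu(x/P,Pt)$ for $P>0$. This scaling changes neither the slopes nor the arguments of the eigenvalues. Given $u_0\in H^2_0(\mathbb S)$, choose $P$ so that one period of the rescaled graph has length $2\pi$. Let $y$ be arclength measured from $x=0$, and let $w_0(y)=\arctan u_0'$. Put
$$
\W=\Big\{w\in H^1(\T,\R):\ P:=\int_\T e^{iw}dy>0\Big\},\qquad
\W_0=\Big\{w\in\W:\ \|w\|_{L^\infty}<\frac\pi2\Big\}.
$$
The map $u_0\mapsto w_0$ is a homeomorphism of $H^2_0(\mathbb S)$ onto $\W_0$. Indeed, the graph is recovered from $x_y+iu_y=e^{iw_0}$, and composition with $C^1$ diffeomorphisms is jointly continuous on $H^1$. From now on $u$ and $T$ refer to the rescaled solution. The first lemma is the known transformation to the sine--Gordon equation \cite{SS05,Ma}.

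\begin{lemma}\label{lem-flow}
For $w_0\in\W$, the system
\begin{equation}\label{sg}
w_t=u,\qquad u_y=\sin w,\qquad \int_\T u\cos w\,dy=0
\end{equation}
has a unique global solution in $\W$. It is analytic in $t$, depends continuously on $w_0$, and conserves $P$ and $\|w_y\|_{L^2}$. If $w_0\in\W_0$, then $T$ is the first positive time at which $\|w(t)\|_{L^\infty}=\pi/2$, and $u_x=\tan w$ for $t<T$.
\end{lemma}

\begin{proof}
Let $v$ be the mean-zero primitive of $\sin w$ minus its mean, and set
$$
u[w]=v-\int v\cos w\,dy\Big/\int\cos w\,dy .
$$
This is an analytic vector field on $\{\int\cos w\,dy>0\}\subset H^1$. Its flow conserves $\int\sin w\,dy$. When that integral vanishes, we have $u_y=\sin w$, so that
$$
P_t=-\int uu_y\,dy=0,\qquad \frac{d}{dt}\int w_y^2\,dy=2\int w_y\sin w\,dy=0 .
$$
Since $\|u\|_{H^1}$ is bounded in terms of $P$, the solution is global.

Define $x(y,t)$ by the compatible equations $x_y=\cos w$, $x_t=-u^2/2$, with $x(0,0)=0$. While $\|w\|_{L^\infty}<\pi/2$, we can use $x$ as a coordinate. Then $u$ is continuous in $t$ with values in $H^2$, has zero mean, and satisfies
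$$
u_x=\tan w,\qquad \big(\partial_t-\tfrac12u^2\partial_x\big)u_x=u(1+u_x^2).
$$
This is (\ref{sp}), and it also shows that $u_t$ is continuous in $H^1$. If $|w|$ first reaches $\pi/2$ at $(y_*,t_*)$, then $u_x$ becomes unbounded, so $T=t_*$. By analyticity, $uu_x=-\partial_t\log\cos w(y_*,t)\to+\infty$, in agreement with (\ref{break}).
\end{proof}

Equations (\ref{sg}) imply $U_t-V_y+[U,V]=0$, where
\begin{equation}\label{lax}
U=\frac{i\lambda}2J(w),\qquad J(w)=\begin{pmatrix}0&e^{iw}\\ e^{-iw}&0\end{pmatrix},\qquad V=\frac i2\Big(u\sigma_3-\frac1\lambda\sigma_1\Big),
\end{equation}
and (\ref{lax-x}) becomes $\psi_y=U\psi$. The transfer matrix $M$ from $y$ to $y+2\pi$ satisfies
\begin{equation}\label{M-evol}
M_y=[U,M],\qquad M_t=[V,M].
\end{equation}
It belongs to $SU(2)$ for real $\lambda$, obeys $M(-\lambda)=\sigma_3M(\lambda)\sigma_3$, and equals $I+\frac i2P\lambda\sigma_1+O(\lambda^2)$ near $\lambda=0$. Hence
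\begin{equation}\label{M-form}
M=\Delta I+\frac{iP\lambda}2\begin{pmatrix}\lambda\alpha&\beta\\ \beta^*&-\lambda\alpha\end{pmatrix},
\end{equation}
where $\Delta=\Delta^*$, $\alpha=\alpha^*$ and $\beta$ are entire functions of $z=\lambda^2$ of order at most $1/2$, and $\beta(0)=1$. In Sections 2 and 3 we regard them as functions of $z$. Since $\det M=1$,
\begin{equation}\label{R}
R(z):=\frac{4(1-\Delta^2)}{P^2z}=z\alpha^2+\beta\beta^* .
\end{equation}
By (\ref{M-evol}), $\Delta$ and $R$ do not depend on $y$ and $t$.

Let $\Gamma=(\sigma_1+\sigma_3)/\sqrt2$ and $G=e^{iw\sigma_3/2}\Gamma$. The substitution $\psi=G\phi$ gives the Zakharov--Shabat system
\begin{equation}\label{zs}
\phi_y=\frac i2(\lambda\sigma_3-q\sigma_1)\phi,\qquad q=w_y,
\end{equation}
with monodromy matrix $F=G^{-1}MG$. We use two standard facts, valid for complex $q\in L^2(\T)$; see \cite[Chapter I]{GK} and \cite[Lemma 2.1]{KT}.
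\begin{itemize}
\item[(F1)] $F=e^{i\pi\lambda\sigma_3}+o(e^{\pi|\im\lambda|})$ as $|\lambda|\to\infty$. The error is $O(|\lambda|^{-1}e^{\pi|\im\lambda|})$ uniformly on bounded subsets of $H^1$.
\item[(F2)] Each $q$ has an $L^2$ neighborhood on which, for some $m$, the zeros $\lambda$ of $\Delta^2-1$ consist of $4m+2$ points in $|\lambda|<m+\frac16$ and two points $\lambda_n^\pm$ in each disc $|\lambda-n|<\frac16$, $|n|>m$. The sum $\sum|\lambda_n^\pm-n|^2$ is bounded on this neighborhood.
\end{itemize}
By (F1), on the circles $|\lambda|=m+\frac12$, as $m\to\infty$,
\begin{equation}\label{asym}
\beta=\frac{2\sin\pi\lambda}{P\lambda}\big(e^{iw(y)}+o(1)\big),\qquad
R=\Big(\frac{2\sin\pi\lambda}{P\lambda}\Big)^2(1+o(1)).
\end{equation}
Let $\W_+$ be the set of $w\in\W$ for which $R>0$ on $(-\infty,0]$. It is invariant under (\ref{sg}), and so is
$$
\Theta=\sum_{R(z)=0,\ \im z>0}\arg z .
$$

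\begin{lemma}\label{lem-cont}
If $w\in\W$ and $\osc w<\pi$, then $w\in\W_+$. In particular, $\W_0\subset\W_+$. The functional $\Theta$ is finite and continuous on $\W_+$.
\end{lemma}

\begin{proof}
Choose $c$ with $\cos(w-c)>0$. For $\lambda=is$, $s>0$, a nonzero solution of $\psi_y=U\psi$ satisfies
\begin{equation}\label{cone}
\partial_y\langle J(c)\psi,\psi\rangle=-s\cos(w-c)|\psi|^2<0 .
\end{equation}
It is therefore neither periodic nor antiperiodic. Thus $R$ has no negative zeros, and $R(0)=1$.

On $\W_+$ we have $\Theta=\frac12\sum|\arg z|$, summed over all zeros of $R$. By (F2) and the Cauchy--Schwarz inequality, the zeros with $|\lambda|>m+\frac12$ contribute $O(m^{-1/2})$, locally uniformly in $w$. The remaining finite sum is continuous.
\end{proof}

The next lemma is a form of the Jensen--Littlewood formula.

\begin{lemma}\label{lem-jensen}
Let $f$ be meromorphic near the sector $|\lambda|\le\rho$, $0\le\arg\lambda\le\pi/2$. Assume that $f(0)=1$ and that $f$ has no zeros or poles on $[0,i\rho]$ or on the arc. Continue $\arg f$ from the value $0$ at the origin along $[0,i\rho]$ and then along the arc. Then
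$$
\int_0^\rho\log\frac{|f(s)|}{|f(is)|}\,\frac{ds}s=\int_0^{\pi/2}\arg f(\rho e^{i\theta})\,d\theta+2\pi\Big(\sum_{\rm zeros}\arg\lambda-\sum_{\rm poles}\arg\lambda\Big),
$$
where the sums run over the sector.
\end{lemma}

\begin{proof}
The function $h(\theta)=\int_0^\rho\log|f(se^{i\theta})|\,ds/s$ is continuous on $[0,\pi/2]$. For all but finitely many $\theta$, the Cauchy--Riemann equations show that $-h'(\theta)$ is the increment of $\arg f$ along the ray of angle $\theta$. By the argument principle, this increment is $\arg f(\rho e^{i\theta})+2\pi n(\theta)$, where $n(\theta)$ counts the zeros minus the poles with $\arg\lambda>\theta$. Integration in $\theta$ gives the formula.
\end{proof}

\begin{lemma}\label{lem-bound}
Let $w\in\W_+$ and $y\in\T$, and let $\mu_j$ be the zeros of $\beta$. Then $\mu_j\notin(-\infty,0]$ and, with principal arguments,
\begin{equation}\label{trace}
\sum_j|\arg\mu_j|\le\Theta,\qquad w(y)\equiv-\sum_j\arg\mu_j\pmod{2\pi}.
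\end{equation}
In particular, $|w(y)|\le\Theta$ whenever $|w(y)|\le\pi$.
\end{lemma}

\begin{proof}
By (\ref{R}), we have $|\beta|^2\le R$ for $z\ge0$ and $|\beta|^2\ge R>0$ for $z\le0$. Apply Lemma \ref{lem-jensen} to $f(\lambda)=(R/\beta\beta^*)(\lambda^2)$ with $\rho=m+\frac12$. The left side of the formula is nonnegative. Since $f$ is positive on the imaginary axis, (\ref{asym}) gives $\arg f=o(1)$ on the arc. Each nonreal $\mu_j$ contributes one zero of $\beta\beta^*$ to the upper half-plane. Therefore
$$
0\le o(1)+\pi\Big(\Theta-\sum_{|\mu_j|<\rho^2}|\arg\mu_j|\Big),
$$
which proves the inequality.

By Hadamard's theorem, $\beta(-s^2)=\prod_j(1+s^2/\mu_j)$. As $s$ increases from $0$ to $\infty$, the argument of the $j$th factor moves monotonically from $0$ to $-\arg\mu_j$. The congruence follows from (\ref{asym}) and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(i)]
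We have shown that $\Theta$ is finite, continuous and conserved. Lemmas \ref{lem-flow} and \ref{lem-bound} give (\ref{slope}). If $\Theta<\pi/2$, then $|w|$ never reaches $\pi/2$, so $T=\infty$. Finally, $\|u_{xx}\|_{L^2}^2=\int w_y^2\cos^{-5}w\,dy\le\|w_0'\|_{L^2}^2\cos^{-5}\Theta$.
\end{proof}

\section{Wave breaking in a periodic domain}

We shall construct a dense set of data whose orbits come arbitrarily close to equality in Lemma \ref{lem-bound}. We begin with a finite-dimensional version of (\ref{M-form}).

Let $\XN\cong\R^{3N}$ be the affine space of matrix polynomials
$$
\xi(\lambda)=\begin{pmatrix}\lambda A(z)&B(z)\\ B^*(z)&-\lambda A(z)\end{pmatrix},\qquad A=A^*,\quad\deg A<N,\quad\deg B\le N,\quad B(0)=1 .
$$
Put $r=-\det\xi=zA^2+BB^*$, and let $\mathcal T_r\subset\XN$ be the set of all $\xi$ with a given $r$. Let $\RN$ be the set of real polynomials of degree $2N$ with $r(0)=1$ whose roots are simple and nonreal. For a Laurent polynomial $Y$ in $\lambda$, let $Y^+$ be the sum of its terms of positive degree, and let $Y^-=Y-Y^+$. Define
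$$
X_k(\xi)=[Y_k^+,\xi]=-[Y_k^-,\xi],\qquad Y_k=\tfrac i2\lambda^{1-2k}\xi,\qquad k=1,\dots,N .
$$
The first expression vanishes at $\lambda=0$, and the second has degree at most $2N$. Like $\xi$, they are traceless, Hermitian for real $\lambda$, odd on the diagonal and even off it. Thus the $X_k$ are vector fields on $\XN$, and they conserve $r$.

\begin{lemma}\label{lem-torus}
The map $\xi\mapsto r$ is proper, and it is a submersion over $\RN$. For $r\in\RN$, the set $\mathcal T_r$ is an $N$-dimensional torus on which the flows of $X_1,\dots,X_N$ define a transitive action of $\R^N$.
\end{lemma}

\begin{proof}
Properness follows from $A^2+|B|^2\le r$ on $[1,2]$. Let $r\in\RN$. Then $\deg B=N$, and $A,B,B^*$ have no common root. The complexified differential of $\xi\mapsto r$ is
$$
(g_0,g_1,g_2)\mapsto z(2Ag_0+Bg_1+B^*g_2),\qquad \deg g_j<N .
$$
The expressions $Bg_1+B^*g_2$ give all multiples of $d=\gcd(B,B^*)$ of degree less than $2N$. Since $A$ is invertible modulo $d$ and $\deg d\le N$, the term $2Ag_0$ gives every residue modulo $d$. Hence the differential is onto, and $\mathcal T_r$ is a compact $N$-manifold.

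The commutator of $X_k$ and $X_l$ is, up to sign, the bracket of $\xi$ with
$$
[Y_l^+,Y_k]^+-[Y_k^+,Y_l]^++[Y_k^+,Y_l^+]=[Y_k^-,Y_l^-]^+=0,
$$
where we used $[Y_k,Y_l]=0$. If $\sum c_kX_k=0$ at $\xi\in\mathcal T_r$, then the traceless matrix $Y=\sum c_kY_k^+$ commutes with $\xi$. Since $\xi(\lambda)\ne0$ for every $\lambda$, $Y$ is a polynomial multiple of $\xi$. But $\deg Y<2N$, so $Y=0$. The $Y_k^+$ have different degrees, and hence all $c_k$ vanish. The fields thus commute and are independent, and it remains to prove that $\mathcal T_r$ is connected.

There are $2^N$ points of $\mathcal T_r$ with $A=0$, obtained by assigning to $B$ one root from each conjugate pair of roots of $r$. We call them vertices. Given $(A,B)\in\mathcal T_r$, consider
$$
r_s=r-s^2zA^2=(1-s^2)r+s^2BB^*,\qquad 0\le s\le1 .
$$
It has degree $2N$, and it has no real roots for $s<1$. Hence
$$
r_s=\prod_{j=1}^N\big(1-z/\nu_j(s)\big)\big(1-z/\overline{\nu_j(s)}\big)
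$$
with continuous functions $\nu_j$ on $[0,1]$. Each choice of one factor from every pair gives a path $(sA,B_s)$ in $\mathcal T_r$ that starts at a vertex, and at least one of these paths ends at $(A,B)$. If all roots of $B$ are real, then all $2^N$ paths end at $(A,B)$. It therefore suffices to find one point with this property.

Let $E(\lambda)=\prod(1-\lambda/\lambda_j)$, where $\lambda_j$ runs over the $2N$ roots of $r(\lambda^2)$ in the lower half-plane. Then $E^*(\lambda)=E(-\lambda)$, so $E=B(z)+i\lambda A(z)$ with real polynomials $A$ and $B$. We have $r=EE^*=zA^2+B^2$. Since $|E|\ne|E^*|$ off the real axis, $B=(E+E^*)/2$ has only real roots.
\end{proof}

The periods of this action form a lattice in $\R^N$. By the implicit function theorem, $N$ independent periods $\tau_j(r)$ can be chosen locally as analytic functions of $r\in\RN$. Define the frequencies by
$$
(1,0,\dots,0)=\sum_j\omega_j(r)\tau_j(r).
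$$
We call $r$ \emph{nonresonant} if the $\omega_j(r)$ are rationally independent. This property does not depend on the choice of periods. By Kronecker's theorem, it implies that every forward orbit of $X_1$ is dense in $\mathcal T_r$.

Next we construct connected families of periodic data that lie on such tori. Fix $K>0$ and $\delta\in(0,\pi)$. Let $\CN$ be the set of real trigonometric polynomials $p$ of degree at most $N$ with
$$
\hat p_0=0,\qquad \|p\|_{H^1}<K,\qquad \osc\partial_y^{-1}p<\pi-\delta .
$$
It is a convex open subset of $\R^{2N}$ that contains $0$. In Lemmas \ref{lem-gap}--\ref{lem-nonres}, $N$ is assumed large in terms of $K$ and $\delta$.

\begin{lemma}\label{lem-gap}
There is a real analytic map $p\mapsto w^p$ from $\CN$ to $\W_+$ such that $w^0=0$, the derivative $w^p_y$ determines $p$, and
\begin{equation}\label{close}
\|w^p_y-p\|_{H^1}\le C_KN^{-1/2}\|p\|_{H^1}^2 .
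\end{equation}
For each $n>N$, the monodromy matrix of $w^p$ equals $\pm I$ at a real point $\lambda_n(p)=n+O(1/n)$, which is analytic in $p$.
\end{lemma}

\begin{proof}
Consider (\ref{zs}) on $[0,2\pi]$ for complex $q$ with $\hat q_0=0$ and $\|q\|_{H^1}<4K$. All estimates are uniform on this ball. By (F1), for large $|n|$ the function $F_{11}-F_{22}$ has exactly one zero $\lambda_n(q)=n+O(1/n)$ in $|\lambda-n|<1/4$, and this zero is holomorphic in $q$. Put
$$
\gamma_n(q)=\frac{i(-1)^n}{\pi}F_{12}(\lambda_n).
$$
The symmetry $F(-\lambda)=\sigma_1F(\lambda)\sigma_1$ gives $\lambda_{-n}=-\lambda_n$ and $F_{21}(\lambda_n)=F_{12}(\lambda_{-n})$. Hence $F(\lambda_n)=\pm I$ if $\gamma_n=\gamma_{-n}=0$. For real $q$ we have $F\in SU(2)$ on the real axis, so $\lambda_n$ is real and $\gamma_{-n}=\overline{\gamma_n}$.

Write the second column of the fundamental matrix as $(e^{i\lambda y/2}f,e^{-i\lambda y/2}g)$, with $\lambda=\lambda_n$. Then
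$$
f'=-\tfrac i2qe^{-i\lambda y}g,\qquad g'=-\tfrac i2qe^{i\lambda y}f,\qquad f(0)=0,\quad g(0)=1 .
$$
The functions $f,g,g'$ are bounded, and integration by parts gives $f=O(1/n)$. It follows that $e^{-i\lambda y}g=e^{-iny}(1+\tilde g)$ with $\|\tilde g\|_{W^{1,\infty}}=O(1/n)$. A second integration by parts gives $f(2\pi)=-i\pi\hat q_n+O(n^{-2})$, and hence
$$
\gamma_n(q)=\hat q_n+O(n^{-2}).
$$
The same equations show that $\gamma_n(q)-\hat q_n$ vanishes at $q=0$ together with its differential.

Thus $S(q)=\sum_{|n|>N}(\gamma_n(q)-\hat q_n)e^{iny}$ is a holomorphic map into $H^1$ of size $O(N^{-1/2})$. By Cauchy's estimates, on the ball of radius $2K$ it has Lipschitz constant $O(N^{-1/2})$ and satisfies $\|S(q)\|_{H^1}\le CN^{-1/2}\|q\|_{H^1}^2$. For $\|p\|_{H^1}<K$, the equation $q+S(q)=p$ therefore has a unique solution in that ball. The solution is holomorphic in $p$ and is real when $p$ is real. If $p\in\CN$, then $\gamma_n(q)=0$ for $|n|>N$.

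For large $N$, the mean-zero primitive $v$ of $q$ has $\osc v<\pi$. Then $\int e^{iv}dy$ is nonzero and has a unique argument in $[\min v,\max v]$. Subtracting it from $v$ gives $w^p\in\W$, and $w^p\in\W_+$ by Lemma \ref{lem-cont}.
\end{proof}

Let $w(y,t)$ be the solution with initial value $w^p$, and put
$$
D(z)=\prod_{n>N}(1-z/\lambda_n^2).
$$
This product is analytic in $p$, because the estimate for $\lambda_n$ holds also for complex $p$. By (\ref{M-evol}), $M(\lambda_n)=\pm I$ for all $(y,t)$, so $D$ divides $\alpha$ and $\beta$. By (\ref{asym}) and Rouch\'e's theorem, $\beta$ has $m$ zeros and $R$ has $2m$ zeros in $|z|<(m+\frac12)^2$ for large $m$. Hadamard's theorem shows that $B=\beta/D$ and $r_p=R/D^2$ are polynomials of degrees $N$ and $2N$. By (\ref{R}), $A=\alpha/D$ is a polynomial of degree less than $N$. We obtain a point $\xi(y,t)\in\mathcal T_{r_p}$ with
\begin{equation}\label{xi}
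M=\Delta I+\tfrac i2P\lambda D\,\xi,\qquad \xi_y=[U,\xi],\qquad \xi_t=[V,\xi].
\end{equation}
The coefficient of $\lambda^0$ in the last equation gives $u=-A(0)$. Hence $V=-Y_1^-$ and
\begin{equation}\label{X1}
\xi_t=X_1(\xi).
\end{equation}
By (\ref{trace}), $e^{iw}=(-1)^NB_N/|B_N|$, where $B_N$ is the leading coefficient of $B$. The equation for $\xi_y$ is therefore an autonomous differential equation. So $\xi(0,0)$ determines $e^{iw^p}$, and the analytic map $p\mapsto\xi(0,0)$ is injective.

Let $Z=\{p\in\CN:r_p\notin\RN\}$. We have $r_p\ge0$ on $\R$, so its real roots are multiple. Thus $Z$ is the zero set of the discriminant of the polynomial $r_p$. The next lemma allows us to continue the frequencies from small to large amplitudes.

\begin{lemma}\label{lem-codim}
If $\mathcal U\subset\CN$ is open and connected, then $\mathcal U\setminus Z$ is open, connected and dense in $\mathcal U$.
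\end{lemma}

\begin{proof}
The real analytic set $Z$ is closed and is a countable union of analytic submanifolds. It suffices to show that they all have codimension at least two. Suppose that $Z$ contains a submanifold $\Sigma$ of dimension $2N-1$.

By (F1) and Cauchy's estimate,
\begin{equation}\label{dDelta}
\Delta'(z)=-\frac{\pi\sin\pi\lambda}{2\lambda}\big(1+O(1/m)\big),\qquad|\lambda|=m+\tfrac12,
\end{equation}
uniformly in $p$ and $N$. So $\Delta'$ has exactly $m$ zeros in $|z|<(m+\frac12)^2$ for every $m\ge N$. These consist of simple zeros at the points $\lambda_n^2$, $n>N$, and $N$ further zeros in $|z|<(N+\frac12)^2$. Denote the distinct zeros in this disc by $\zeta_j$. Every multiple root of $r_p$ is one of them.

After shrinking $\Sigma$, we may assume that the $\zeta_j$ are analytic on $\Sigma$, have constant multiplicities, and are each real throughout or nonreal throughout. We may also assume that $\zeta_1$ is a multiple root of $r_p$ throughout $\Sigma$. Then $\Delta(\zeta_1)=\pm1$ is constant. Since $\Delta=\Delta^*$, the remaining values $\Delta(\zeta_j)$ are described by at most $N-1$ real functions if $\zeta_1$ is real, and by at most $N-2$ otherwise. By the constant rank theorem, all critical values of $\Delta$ are constant on a connected submanifold $\Sigma'\subset\Sigma$ with
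\begin{equation}\label{dim}
\dim\Sigma'\ge N\quad\text{if }\zeta_1\in\R,\qquad \dim\Sigma'\ge N+1\quad\text{if }\zeta_1\notin\R .
\end{equation}

Let a dot denote differentiation along a curve in $\Sigma'$. Near a zero $\zeta$ of $\Delta'$ of order $l$, we have $\Delta=\text{const}+(z-\zeta)^{l+1}g$ with holomorphic $g$. So $\dot\Delta$ vanishes at $\zeta$ to order at least $l$, and $\dot\Delta/\Delta'$ is entire. Duhamel's formula for (\ref{zs}) gives $\dot\Delta=O(e^{\pi|\im\lambda|})$. By (\ref{dDelta}), the quotient is $O(|z|^{1/2})$ on a sequence of expanding circles, so it is constant. It vanishes at $z=0$, where $\Delta=1$ and $\Delta'=-P^2/8$. Hence $\Delta$ is constant on $\Sigma'$, and so are $P$, $D$ and $r_p$.

For fixed $r$, the polynomial $A$ determines $B$ up to finitely many choices, because $BB^*=r-zA^2$. The smooth map $p\mapsto A|_{y=t=0}\in\R^N$ is therefore finite-to-one on $\Sigma'$, and $\dim\Sigma'\le N$. If $\zeta_1$ is real, then it is positive, and $r(\zeta_1)=0$ forces $A(\zeta_1)=0$. In that case the map takes values in a hyperplane, and $\dim\Sigma'\le N-1$. Both cases contradict (\ref{dim}).
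\end{proof}

\begin{lemma}\label{lem-nonres}
The points $p\in\CN\setminus Z$ with nonresonant $r_p$ are dense in $\CN$.
\end{lemma}

\begin{proof}
Consider a connected open set on which $\omega(r_p)$ is defined and analytic. If it contains an open set of resonant points, then Baire's theorem gives one relation $k\cdot\omega=0$, $k\in\Z^N\setminus\{0\}$, on an open subset, and hence throughout. The interior of the resonant set is therefore closed in $\CN\setminus Z$. By Lemma \ref{lem-codim}, it suffices to rule out that every point is resonant. Assume that this is the case.

We first express the frequencies near $p=0$ as rotation numbers. We have $r_0=(B^0)^2$ with $B^0=\prod_{n\le N}(1-z/n^2)$. On $\mathcal T_{r_0}$, both $A$ and $B$ vanish at $1,4,\dots,N^2$, so this set is the single point $(0,B^0)$. By properness, $\mathcal T_{r_p}$ is close to this point when $p$ lies in a small ball $\mathcal U$ about $0$. Write $B=B_{\rm re}+iB_{\rm im}$ with real polynomials. Let $\nu_n$ be the real root of $B_{\rm re}$ near $n^2$, and set
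$$
\chi_n(\xi)=\sqrt{\nu_n}\,A(\nu_n)-iB_{\rm im}(\nu_n),\qquad n=1,\dots,N .
$$
For $p\in\mathcal U\setminus Z$ we have $|\chi_n|^2=r_p(\nu_n)>0$ on all of $\mathcal T_{r_p}$. Consequently,
$$
\Omega_n(p):=\lim_{t\to\infty}\frac{\arg\chi_n(\xi(0,t))}{t}=2\pi\sum_jm_{nj}\,\omega_j(r_p),
$$
where $m_{nj}$ is the winding number of $\chi_n$ along the period $\tau_j$. These integers are locally constant, so $\Omega$ is analytic on $\mathcal U\setminus Z$. By our assumption, its components are rationally dependent at every point. Baire's theorem and Lemma \ref{lem-codim} give a single $k\in\Z^N\setminus\{0\}$ with
\begin{equation}\label{res}
k\cdot\Omega=0\quad\text{on }\mathcal U\setminus Z .
\end{equation}

Fix $c_1,\dots,c_N>0$. For small $\varepsilon$, choose $p\notin Z$ with $|\hat p_n|=n\varepsilon c_n+O(\varepsilon^2)$. In what follows $N$ is fixed and all estimates are uniform in $t$. The norm $\|q\|_{L^2}=O(\varepsilon)$ is conserved. At $\lambda=n\le N$ and $y=0$, iteration of (\ref{zs}) gives
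\begin{equation}\label{Fn}
F_{11},\,F_{22}=(-1)^n+O(\varepsilon^2),\qquad F_{12}=-i\pi(-1)^n\hat q_n+O(\varepsilon^3).
\end{equation}
Hence
$$
1-\Delta(n^2)^2=|F_{12}|^2+\tfrac14|F_{11}-F_{22}|^2=\pi^2|\hat q_n|^2+O(\varepsilon^4).
$$
Thus $|\hat q_n|^2$ is conserved up to $O(\varepsilon^4)$ for $n\le N$. Together with (\ref{close}) and the conservation of $\|q\|_{L^2}$, this gives
$$
|\hat w_n|=\varepsilon c_n+O(\varepsilon^2)\quad(1\le n\le N),\qquad \sum_{|n|>N}n^2|\hat w_n|^2=O(\varepsilon^4).
$$
The condition $\int e^{iw}dy>0$ and continuity in $t$ give $w=O(\varepsilon)$ and $\hat w_0=O(\varepsilon^3)$.

It follows that $A$, $B-B^0$ and $\nu_n-n^2$ are $O(\varepsilon)$. So $\chi_n$ differs by $O(\varepsilon^2)$ from $nA(n^2)-iB_{\rm im}(n^2)$, which is the $(1,2)$ entry of $\Gamma\xi(n)\Gamma$. Also, $\Gamma M\Gamma=F+O(\varepsilon^2)$ at $\lambda=n$, since $\Gamma G=I+O(\varepsilon)$ and $F=\pm I+O(\varepsilon)$. By (\ref{xi}) and (\ref{Fn}), $\chi_n=\kappa_n\hat w_n+O(\varepsilon^2)$ with a constant $\kappa_n\ne0$. Thus $\Omega_n$ is the rotation number of $\hat w_n(t)$.

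We compute it from $w_{yt}=\sin w$. For $1\le|n|\le N$,
$$
\frac{\partial_t\hat w_n}{\hat w_n}=-\frac in\Big(1-\frac16\sum\Pi\Big)+O(\varepsilon^3),\qquad
\Pi=\frac{\hat w_{n_1}\hat w_{n_2}\hat w_{n_3}}{\hat w_n}=O(\varepsilon^2),
$$
where the sum runs over $n_1+n_2+n_3=n$ with $1\le|n_j|\le N$. Therefore $\Pi_t=-i\varphi\Pi+O(\varepsilon^4)$, where
$$
\varphi=\frac1{n_1}+\frac1{n_2}+\frac1{n_3}-\frac1n=\frac{(n_1+n_2)(n_2+n_3)(n_1+n_3)}{n_1n_2n_3n}.
$$
The terms with $\varphi\ne0$ have long-time averages $O(\varepsilon^4)$. Those with $\varphi=0$ add up to $6\sum_{m=1}^N|\hat w_m|^2-3|\hat w_n|^2$. We conclude that
$$
\Omega_n=-\frac1n\Big(1-\varepsilon^2\sum_{m=1}^Nc_m^2+\frac12\varepsilon^2c_n^2\Big)+O(\varepsilon^3).
$$
Now (\ref{res}) gives first $\sum k_n/n=0$ and then $\sum k_nc_n^2/n=0$. Since the $c_n>0$ are arbitrary, $k=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(ii) and (iii)]
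For $w_0\in\W$, let
$$
\Lambda(w_0)=\sup_{t\ge0}\|w(t)\|_{L^\infty},
$$
where $w$ is the global solution of (\ref{sg}). By Lemma \ref{lem-flow}, $\Lambda$ is lower semicontinuous.

Let $r=r_p\in\RN$ be nonresonant. On $\mathcal T_r$, the roots $\mu_1,\dots,\mu_N$ of $B$ avoid $(-\infty,0]$, because $|B|^2\ge r>0$ there. So $W(\xi)=-\sum\arg\mu_j$ is continuous on $\mathcal T_r$. It equals $\Theta(w^p)$ at the vertex for which all $\mu_j$ lie in the lower half-plane, and $-\Theta(w^p)$ at the conjugate vertex. By (\ref{trace}), $w(0,t)-W(\xi(0,t))$ is a constant multiple of $2\pi$. By (\ref{X1}), the orbit $\xi(0,t)$, $t\ge0$, is dense in $\mathcal T_r$. Hence
$$
\Lambda(w^p)\ge\Theta(w^p).
$$
The function $\Theta(w^p)$ is analytic on the connected set $\CN\setminus Z$ and tends to $0$ as $p\to0$. It therefore differs from $\pi/2$ on an open and dense subset. By Lemma \ref{lem-nonres}, we have $\Lambda\ge\Theta\ne\pi/2$ for a dense set of $p\in\CN$.

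Given $w_0\in\W_0$, approximate $w_0'$ in $L^2$ by a real trigonometric polynomial $p$ with zero mean. Then $\osc\partial_y^{-1}p<\pi$, and we can choose $K,\delta$ so that $p\in\CN$ for all large $N$. By (\ref{close}), $w^p$ is close to $w_0$ in $H^1$ when $N$ is large. Consequently, the set $\{\Lambda\ge\Theta\ne\pi/2\}$ is dense in $\W_0$.

It follows that
$$
\mathcal O=\{\Theta<\pi/2\}\cup\{\Lambda>\pi/2\}
$$
is open and dense in $\W_0\cong H^2_0(\mathbb S)$. On the first set $T=\infty$ by (i). On the second set $|w|$ takes a value in $(\pi/2,\pi)$, so $T<\infty$ by Lemma \ref{lem-flow} and $\Theta>\pi/2$ by Lemma \ref{lem-bound}. This proves (ii).

The sets $\{\Lambda>\Theta-1/j\}$ are also open and dense, so $\{\Lambda\ge\Theta\}$ is a dense $G_\delta$. On this set,
$$
\sup_{t<T}\|w(t)\|_{L^\infty}=\min\{\Lambda,\pi/2\}\ge\min\{\Theta,\pi/2\}.
$$
The opposite inequality follows from (\ref{slope}). This proves (iii).
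\end{proof}

\section{Global solutions on an infinite line}

For $u\in H^2(\R)$, the angle $w=\arctan u_x$, as a function of arclength, belongs to $H^1(\R)$ and depends continuously on $u$. We have $\|w\|_{L^\infty}<\pi/2$, $E_1=\int(1-\cos w)dy$ and $E_2=\|q\|_{L^2}^2$, where $q=w_y$.

First let $q\in L^2(\R)$ be real and compactly supported. Let $\phi_\pm=e^{\pm i\lambda y/2}m_\pm$ solve (\ref{zs}), with $m_+=(1,0)^T$ near $+\infty$ and $m_-=(0,1)^T$ near $-\infty$. Define
$$
a(\lambda)=\det(m_+,m_-)=\lim_{y\to\infty}m_{-,2}.
$$
For $s=\im\lambda>0$, we have $\partial_y|m_-|^2=-2s|m_{-,1}|^2$ and $\partial_y|m_+|^2=2s|m_{+,2}|^2$. Hence $|m_\pm|\le1$, and the $L^2$ norms of $m_{-,1}$ and $m_{+,2}$ are at most $(2s)^{-1/2}$. For two potentials, differentiation of $\det(\tilde m_+,m_-)$ gives
$$
|a-\tilde a|=\frac12\Big|\int(q-\tilde q)(\tilde m_{+,1}m_{-,1}-\tilde m_{+,2}m_{-,2})\,dy\Big|\le\frac{\|q-\tilde q\|_{L^2}}{\sqrt{2s}} .
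$$
Thus $a$ extends by continuity to all real $q\in L^2(\R)$, as a holomorphic function with $|a|\le1$ in the upper half-plane. On the real axis we use its boundary values and write $b=\sqrt{1-|a|^2}$.

\begin{lemma}\label{lem-line}
On the set of $w\in H^1(\R)$ with $\|w\|_{L^\infty}<\pi/2$, we have $a(is)>0$ for $s>0$. The functional (\ref{ThetaR}) is finite and upper semicontinuous there, and $\|w\|_{L^\infty}\le\Theta_\R$.
\end{lemma}

\begin{proof}
Suppose first that $w$ has compact support. The functions $\psi_\pm=G\phi_\pm$ solve $\psi_y=U\psi$ and equal $e^{\pm i\lambda y/2}(1,\pm1)^T/\sqrt2$ near $\pm\infty$. Also, $a=\det(\psi_-,\psi_+)$ and $a(0)=1$. For $\lambda=is$ we have $\sigma_1\overline{\psi_\pm}=\pm\psi_\pm$, so
\begin{equation}\label{a-real}
a(is)=2\,{\rm Re}\big(\psi_{-,1}\overline{\psi_{+,1}}\big).
\end{equation}
By (\ref{cone}), the function $Q=-\langle\sigma_1\psi_-,\psi_-\rangle$ satisfies $Q_y\ge sQ\cos w$. It equals $e^{sy}$ near $-\infty$ and is at most $a(is)^2e^{sy}$ near $+\infty$. Hence $a(is)^2\ge e^{-sE_1}$, and $a(is)>0$ by continuity. Young's inequality in the integral equation for $m_{-,1}$ gives $\|m_{-,1}\|_{L^2}\le\|q\|_{L^2}/(2s)$. Since $a-1=-\frac i2\int qm_{-,1}dy$, we obtain
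\begin{equation}\label{a-low}
a(is)\ge\max\Big\{e^{-sE_1/2},\ 1-\frac{E_2}{4s}\Big\}.
\end{equation}
By continuity, (\ref{a-low}) holds without the assumption of compact support.

Since $a$ is real on the imaginary axis, $|a|$ is even on $\R$. The Poisson inequality and $-\log|a|\ge b^2/2$ give
$$
\frac1\pi\int_0^\infty\frac{s\,b^2(\lambda)}{s^2+\lambda^2}\,d\lambda\le-\log a(is).
$$
Letting $s\to0$ and $s\to\infty$, we find $\int_0^\infty b^2\lambda^{-2}d\lambda\le\pi E_1/2$ and $\int_0^\infty b^2d\lambda\le\pi E_2/4$. The parts of the integral in (\ref{ThetaR}) over $(0,\eta)$ and over $(\rho,\infty)$, $\rho\ge E_2$, are therefore at most
\begin{equation}\label{tails}
\sqrt{\frac{\pi E_1\eta}2}+\frac{E_1\eta}2\qquad\text{and}\qquad\sqrt{\frac{\pi E_2}{4\rho}}+\frac{E_2}{3\rho}.
\end{equation}
In particular, $\Theta_\R$ is finite.

If $w_j\to w$ in $H^1$, then $a_j\to a$ boundedly and locally uniformly in the upper half-plane. Hence the boundary values converge weakly in $L^2(\eta,\rho)$. The function $\log(1+\sqrt{1-|a|^2})$ is continuous and concave on the closed unit disc, so its integral is weakly upper semicontinuous. Together with (\ref{tails}), this proves that $\Theta_\R$ is upper semicontinuous.

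It now suffices to prove the last inequality for compactly supported $w$. Fix $y$ and consider the entire function $f(\lambda)=2\psi_{+,1}\psi_{-,1}$, for which $f(0)=1$. By the Riemann--Lebesgue lemma, $m_+\to(1,0)^T$ and $m_-\to(0,1)^T$ as $|\lambda|\to\infty$ in the closed upper half-plane. Thus $f\to e^{iw(y)}$ there. By (\ref{a-real}), $|f(is)|\ge a(is)>0$. For real $\lambda$, the $\psi_\pm$ are unit vectors with $|\langle\psi_+,\psi_-\rangle|=b$. The largest eigenvalue of their Gram matrix is $1+b$, so
$$
|f|\le|\psi_{+,1}|^2+|\psi_{-,1}|^2\le1+b .
$$
Let $w(y)+2\pi l$ be the limit of $\arg f$ along the imaginary axis. Lemma \ref{lem-jensen} with $\rho\to\infty$ gives $w(y)+2\pi l\le\Theta_\R$. The same lemma for $\overline{f(-\bar\lambda)}$ gives $-w(y)-2\pi l\le\Theta_\R$. Hence $|w(y)|\le|w(y)+2\pi l|\le\Theta_\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-line}]
Label the characteristics $x_t=-u^2/2$ by the initial arclength $y$. Along them, $\frac{d}{dt}u_x=u(1+u_x^2)$, that is, $w_t=u$. Both $x_y$ and $\cos w$ solve $\dot h=-uu_xh$, so $x_y=\cos w$ and $u_y=\sin w$. Thus $y$ remains an arclength parameter, and the Lax pair (\ref{lax}) applies.

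Let $\Phi$ be the transfer matrix of (\ref{zs}) from $-\ell$ to $\ell$, multiplied by $e^{i\lambda\ell}$, with $\im\lambda>0$. Then $\|\Phi\|\le1$ and
$$
\Phi_t=\tilde V(\ell)\Phi-\Phi\tilde V(-\ell),\qquad
\tilde V=-\frac i{2\lambda}G^{-1}\sigma_1G=-\frac i{2\lambda}\big(\sigma_3+O(w)\big).
$$
Therefore $|\partial_t\Phi_{22}|\le C|\lambda|^{-1}(|w(\ell,t)|+|w(-\ell,t)|)$. The entry $\Phi_{22}$ is the coefficient $a$ of $q$ restricted to $[-\ell,\ell]$. Letting $\ell\to\infty$, we see by dominated convergence that $a$, and hence $\Theta_\R$, is conserved.

Lemma \ref{lem-line} gives the bound on the slope and the stated properties of $\Theta_\R$. If $\Theta_\R<\pi/2$, then $u_x$ is uniformly bounded, which excludes (\ref{break}).
\end{proof}

\begin{remark}
Under the condition $E_1E_2<1/8$ of Theorem \ref{thm-PS}, the bounds (\ref{tails}) with $\eta=\rho=E_2$ give
$\Theta_\R\le\frac2\pi\big(\frac34\sqrt\pi+\frac1{16}+\frac13\big)<1.1<\frac\pi2$.
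\end{remark}

\section{Wave trains and modulated pulses}

Small periodic travelling waves of (\ref{sp}) are known to be modulationally unstable, see the discussion in \cite{JP}. Theorem \ref{thm-main} shows that perturbations of long period can make any periodic wave break, however small it is.

\begin{corollary}\label{cor-trains}
Let $u_0\in H^2_0(\mathbb S)$ be nonzero. For every sufficiently large integer $n$, the function $u_0$ is a limit in $H^2_0(\R/n\Z)$ of data whose solutions break in a finite time.
\end{corollary}

\begin{proof}
By (\ref{slope}), $\Theta(u_0)>0$. So $\Delta=\pm1$ at the center of some closed disc contained in the open first quadrant of the $\lambda$-plane. By the open mapping theorem, $\Delta$ takes at least $cn$ of the values $\cos(\pi j/n)$ in this disc, with $c>0$ independent of $n$. Each of the corresponding points is a periodic or antiperiodic eigenvalue for the period $n$, and their arguments are bounded away from zero. Hence the sum (\ref{Theta}) for the period $n$ is at least $c'n$ with $c'>0$. When $c'n>\pi/2$, the claim follows from Theorem \ref{thm-main}(ii), rescaled to the period $n$.
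\end{proof}

If $0<\Theta(u_0)<\pi/2$, the data $n^{-1}u_0(nx)\in H^2_0(\mathbb S)$ generate global solutions, although their $\Theta$ is at least $c'n$. The set $\mathcal O$ in Theorem \ref{thm-main} therefore cannot be the whole space.

We turn to the multi-breather solutions on the line, in the form given by Matsuno \cite[Section 4]{Ma}. Let $p_j=m_j+in_j$, $1\le j\le N$, be distinct, with $m_j,n_j>0$. Let $\xi_j=p_jy+t/p_j+\xi_{j0}$ with arbitrary complex phases $\xi_{j0}$, and put $p_{N+j}=\bar p_j$ and $\xi_{N+j}=\bar\xi_j$. The solution is given by $u=w_t$, $x_y=\cos w$, $x_t=-u^2/2$, where
$$
w=4\arg\tau,\qquad
\tau=\sum_{S\subset\{1,\dots,2N\}}\ \prod_{j\in S}ie^{\xi_j}\prod_{\substack{j,k\in S\\ j<k}}\Big(\frac{p_j-p_k}{p_j+p_k}\Big)^2 .
$$
It is a smooth graph over the $x$-axis exactly when $|w|<\pi/2$. We use the following classical facts \cite{AKNS,Ma}. The function $w$ decays exponentially in $y$ and depends continuously in $H^1$ on the phases. When the breathers are far apart, $w$ splits into single breathers with maximal amplitudes $4\theta_j$, where $\theta_j=\arctan(m_j/n_j)$. Finally,
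$$
a(\lambda)=\prod_{j=1}^{2N}\frac{\lambda-ip_j}{\lambda+ip_j}.
$$

\begin{corollary}\label{cor-breathers}
The $N$-breather solution is a smooth graph for all times and all phases if and only if
\begin{equation}\label{breather}
\sum_{j=1}^N\arctan\frac{m_j}{n_j}<\frac\pi8 .
\end{equation}
\end{corollary}

\begin{proof}
Here $b=0$, and Lemma \ref{lem-jensen} applied to $a$ gives $\Theta_\R=4\sum\theta_j$. Assume (\ref{breather}). By Lemma \ref{lem-line}, $\|w\|_{L^\infty}$ takes no value in $(\Theta_\R,\pi/2)$. It is continuous in the phases and in $t$, and it is less than $\pi/2$ when the breathers are far apart. Hence it never exceeds $\Theta_\R$.

For the converse, define $\eta_j$ by $ie^{\xi_j}=-\eta_j\prod_{k\ne j}\frac{p_j+p_k}{p_j-p_k}$. The reality condition becomes $\eta_{N+j}=-\bar\eta_j$. Expansion into Vandermonde determinants gives
$$
\tau=\frac{\det\big(p_j^l+\eta_j(-p_j)^l\big)}{\det(p_j^l)},\qquad 1\le j\le2N,\quad 0\le l<2N .
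$$
Choose the phases so that $\eta_j=1$ and $\eta_{N+j}=-1$ for $j\le N$ at $y=t=0$. The first $N$ rows of the numerator then contain only even powers, and the last $N$ rows only odd powers. The numerator equals
$$
\pm4^N\prod_{j<k\le N}|p_j^2-p_k^2|^2\prod_{j\le N}\bar p_j,
$$
and the denominator lies in $i^N\R$. So $\tau$ is a nonzero real multiple of $\prod(n_j+im_j)$, and $w(0,0)\equiv4\sum\theta_j\pmod{4\pi}$.

If $\pi/8\le\sum\theta_j\le3\pi/8$, this gives $\cos w(0,0)\le0$. If the sum is larger, then either one $\theta_j$ exceeds $\pi/8$, or some subfamily has its sum in $(\pi/8,\pi/4]$. The solution formed from that breather or subfamily has $\cos w<0$ at some point. This inequality persists when the remaining $e^{\xi_j}$ are sufficiently small.
\end{proof}

For $N=1$ and $m^2+n^2=1$, we have $\Theta_\R=4\arcsin m$. Theorem \ref{thm-line} thus gives global existence near every smooth pulse of \cite{SS06}. The pulse with $m=\sin\frac\pi8$, started at a time when it is smooth, breaks and has $\Theta_\R=\pi/2$.

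For general $N$, Matsuno \cite[(4.28)]{Ma} proposed the condition $\sum m_j/n_j<\sqrt2-1$. It agrees with (\ref{breather}) for $N=1$, but for $N\ge2$ it does not ensure smoothness for all phases. For example, two breathers with $m_j/n_j=1/5$ satisfy it and violate (\ref{breather}), because $\tan(2\arctan\frac15)=\frac5{12}>\sqrt2-1$.

\end{document}
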